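\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{defnot}[thm]{Definitions and Notation}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\thethm.\arabic{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\et}{\text{\rm \'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\depth}{depth}

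\begin{document}

\title[Stable limits need not be $\bF_p$-Cohen--Macaulay]{Stable limits of smooth varieties need not be $\bF_p$-Cohen--Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A stable limit of smooth varieties can be very singular, but in characteristic $0$ it retains much of their cohomological behavior: it is Cohen--Macaulay, and it has the same numbers $h^i(\sO)$ \cite{DJ74,KK10}. Statements of this kind usually fail in characteristic $p$. One way to repair them is to disregard the part of cohomology on which Frobenius is nilpotent. What remains is topological in nature, and the corresponding weakening of the Cohen--Macaulay condition is called \emph{$\bF_p$-Cohen--Macaulay}, or \emph{$\bF_p$-CM}; see \eqref{def:main}. In this paper we show that the repaired statements are still false for stable families, in every characteristic, and even when the limit has only terminal singularities.

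Throughout, $k$ is an algebraically closed field of characteristic $p>0$.

\begin{cor}\label{cor:cm}
  There is a stable family $X\to C$ over a smooth pointed curve $0\in C$ over $k$ such that $X_c$ is smooth for $c\neq 0$, while $X_0$ is a normal variety with a single singular point, which is terminal and not $\bF_p$-CM.
\end{cor}

The Frobenius-stable part of $H^i(X_0,\sO_{X_0})$ is $H^i_{\et}(X_0,\bF_p)\otimes k$. In a smooth family its dimension can only drop under specialization. In a stable family it can grow without bound:

\begin{cor}\label{cor:jump}
  There is an $n=n(p)$ such that, for every integer $M$, there is a stable family $X\to C$ of $n$-folds with $X_0$ terminal, $X_c$ smooth for $c\neq0$, and
  $$
  \dim_{\bF_p}H^4_{\et}(X_0,\bF_p)\geq h^4(X_c,\sO_{X_c})+M\qquad\text{for } c\neq 0.
  $$
\end{cor}

Baudin, Bernasconi and Posva ask whether the $\bF_p$-CM property, and its analogues with Witt vector and $\bQ_p$-coefficients, pass from the general fiber to the special fiber \cite[Question~6.5]{BBP26}. They work with families for which the \emph{pair} $(X,X_0)$ is semi-log canonical, and in that setting they find a counterexample for $\bF_p$-coefficients \cite[Theorem~6.8]{BBP26}. This is the result closest to ours. However, its special fiber is not $S_2$ \cite[\S6.3]{BBP26}, so it is not semi-log canonical and does not give a point of the moduli space. Non-$S_2$ limits were found earlier by Koll\'ar \cite{Kol23} and Posva \cite{Pos25}. The characteristic $0$ theorem concerns families whose \emph{fibers} are log canonical, and to our knowledge the question was open for these in equal characteristic $p$. For $F$-pure fibers, the Cohen--Macaulay property itself specializes \cite[Corollary~1.6]{KK20}.

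Our construction also works in mixed characteristic. The precise result is as follows.

\begin{thm}\label{thm:main}
  Let $R$ be either the local ring $\sO_{C,0}$ of a smooth curve over $k$, or a discrete valuation ring of mixed characteristic with residue field $k$. If $p$ is odd, let $N\geq 8$ be a multiple of $2p-2$. If $p=2$, let $N$ be a sufficiently large multiple of $4$. Then there is a flat projective morphism $X\to\Spec R$ of relative dimension $n=N-1$, with $X$ normal, that has the following properties.
  \begin{enumerate}
  \item\label{main:gen} The generic fiber is smooth and geometrically connected, and $\omega_{X/R}$ is an ample line bundle.
  \item\label{main:sing} The special fiber $X_0$ is a normal variety with exactly one singular point $z$. It is canonical. It is terminal if $p=2$ or $N>5p+1$.
  \item\label{main:coh} We have $\depth\sO_{X_0,z}=3$, and $H^4_z(\sO_{X_0})$ contains a nonzero element fixed by Frobenius. In particular, $X_0$ is not $\bF_p$-CM.
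  \item\label{main:pair} If $R=\sO_{C,0}$, then $X$ is $F$-pure, and $(X,X_0)$ is plt. The pair remains plt after every finite base change $C'\to C$ of smooth curves.
  \end{enumerate}
\end{thm}

\begin{rem}
  Thus there are canonical examples of dimension $\max\{7,2p-3\}$ for every odd $p$. In mixed characteristic $(0,2)$, an example of Schr\"oer recorded in \cite[\S7]{KK10} has a log canonical special fiber that is not $\bF_2$-CM. Its fibers are cones over Enriques surfaces, so its generic fiber is Cohen--Macaulay but singular.
\end{rem}

Our singularities are hypersurfaces in wild quotients of tori. The idea of using such quotients comes from Totaro's terminal threefold $\mathbb G_m^3/\{\pm1\}$ in characteristic $2$ \cite[Theorem~5.1]{Tot19}, which was shown not to be $\bF_2$-CM in \cite{BBK}. For other terminal $\bZ/p$-quotients see \cite{Yas19,Tot24}. The group $\bZ/p$ is of no use for our purpose: an isolated fixed point gives a quotient of depth $2$ \cite{Fog81}, and in dimension at least $3$ no Cartier divisor through it is $S_2$. We use groups of unit quaternions instead, whose mod $p$ cohomology vanishes in degrees $1$ and $2$ but not in degree $3$.

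We do not know a resolution of these singularities. To control their discrepancies we use the following estimate, which applies to any finite group. It rests on splitting the field extension by an element of trace $1$, and the proof uses only the classical theory of the different; compare the treatment of $\bZ/p$ in \cite{Tot24}.

\begin{prop}\label{prop:bound}
  Let a finite group $G$ act faithfully on a normal variety $Y$ over $k$, with quotient $q:Y\to X$. Let $w$ be a divisorial valuation of $k(Y)$ and $v$ its restriction to $k(X)$. Let $P$ be a Sylow $p$-subgroup of the stabilizer of $w$. Let $u\neq0$ be an element of the $w$-adic completion of $k(Y)$ such that $\sigma u\neq u$ for all $1\neq\sigma\in P$. Then every nonzero rational top form $\eta$ on $X$ satisfies
  $$
  A_v(\eta)\ \geq\ A_w(q^*\eta)-\sum_{1\neq\sigma\in P}\bigl(w(\sigma u-u)-w(u)\bigr).
  $$
\end{prop}

\begin{defnot}\label{def:main}
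  For \emph{terminal}, \emph{canonical}, \emph{plt} and \emph{semi-log canonical} singularities see \cite{Kol13}. These are defined using all divisors on all normal birational models, so no resolution is needed. A \emph{stable family} over a smooth curve or a discrete valuation ring is a flat projective morphism with semi-log canonical fibers whose relative canonical divisor is $\bQ$-Cartier and relatively ample.

  A variety $X$ over $k$ is \emph{$\bF_p$-CM} if Frobenius is nilpotent on $H^i_x(\sO_{X,x})$ for all $x\in X$ and all $i<\dim\sO_{X,x}$ \cite[Definition~3.1]{BBP26}. In \cite{BBK} this is called \emph{Cohen--Macaulay up to Frobenius nilpotence}.

  A \emph{divisorial valuation} of $k(Y)$ is a valuation $w=\lambda\cdot\ord_F$, where $\lambda>0$ and $F$ is a prime divisor on a normal model of $k(Y)$. For a nonzero rational top form $\eta$ we set
  $$
  A_w(\eta):=\lambda\cdot(\ord_F\eta+1).
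  $$
  If $D$ is a reduced divisor and $\eta$ generates $\omega_Y(D)$ at the center of $F$, then $A_{\ord_F}(\eta)$ is the log discrepancy of $F$ with respect to $(Y,D)$. A wedge product of forms $dg/g$ has at most a simple pole along $F$. Therefore
  \begin{equation}\label{eq:dlog}
    A_w\Bigl(dg_1\wedge\dots\wedge dg_i\wedge\frac{dg_{i+1}}{g_{i+1}}\wedge\dots\wedge\frac{dg_d}{g_d}\Bigr)\geq w(g_1)+\dots+w(g_i)
  \end{equation}
  whenever the form on the left is a nonzero top form.
\end{defnot}

\section{A bound for discrepancies of wild quotients}

\begin{proof}[Proof of \eqref{prop:bound}]
  After rescaling we may write $v=\ord_E$ and $w=\frac1e\ord_F$, where $e$ is the ramification index. Let $\widehat K\subseteq\widehat L$ be the completions of $k(X)\subseteq k(Y)$, with valuation rings $\widehat\sO_E\subseteq\widehat\sO_F$. This is a Galois extension whose group is the stabilizer $G_w$. Let $\delta$ be the exponent of its different, so that
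  $$
  \{y\in\widehat L:\ord_Fy\geq-\delta\}=\{y\in\widehat L:\Tr(y\widehat\sO_F)\subseteq\widehat\sO_E\};
  $$
  see \cite[III, \S\S3--4]{Ser79}. By duality for finite morphisms, $\ord_F(q^*\eta)=e\cdot\ord_E\eta+\delta$. Neither fact requires the residue field extension to be separable. Hence
  $$
  A_w(q^*\eta)-A_v(\eta)=\frac{\delta+1-e}{e}.
  $$

  Now set
  $$
  \theta:=\prod_{1\neq\sigma\in P}\frac{u}{u-\sigma u}.
  $$
  Apply Lagrange interpolation to the polynomial $T^{|P|-1}$ at the distinct points $\sigma u$, $\sigma\in P$. Comparing leading coefficients gives $\sum_{\sigma\in P}\sigma\theta=1$. Thus $\Tr\theta=[G_w:P]$ is a unit. If we had $\ord_F\theta\geq e-\delta$, then $\Tr\theta$ would be divisible by a uniformizer of $\widehat\sO_E$. So $\ord_F\theta\leq e-\delta-1$, that is,
  $$
  A_w(q^*\eta)-A_v(\eta)\leq -w(\theta)=\sum_{1\neq\sigma\in P}\bigl(w(\sigma u-u)-w(u)\bigr).\qedhere
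  $$
\end{proof}

To use \eqref{prop:bound} we need a lower bound for $A_w$. Our $Y$ will be a hypersurface, and we treat the special fiber and the total space together.

\begin{notation}\label{not:hyp}
  Let $o$ be a closed point of a smooth $N$-dimensional variety $V$, with maximal ideal $\m$, and let $\varphi\in\m$. Consider one of the following two germs $o\in Y$, which we assume to be normal.
  \begin{enumerate}
  \item\label{hyp:abs} $Y=(\varphi=0)\subset V$. Here $\eta$ denotes a generator of $\omega_Y$ at $o$.
  \item\label{hyp:rel} $Y=(\varphi=\tau)\subset V\times C'$, where $0\in C'$ is a smooth pointed curve with local parameter $t$, and $\tau$ is a function on $C'$ that vanishes at $0$. Here we write $o$ for $(o,0)$, and $\eta$ denotes a generator of $\omega_Y(Y_0)$ at $o$, where $Y_0=(t=0)$.
  \end{enumerate}
  Let $w$ be a divisorial valuation of $k(Y)$ centered at $o$, and set $\mu:=\min\{w(g):g\in\m\}>0$. The ring $\widehat\sO_{V,o}$ maps to the completed valuation ring of $w$, so $w$ is defined on it, with values in $[0,\infty]$. Finally, $J(\varphi)$ is the ideal generated by the partial derivatives of $\varphi$.
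\end{notation}

\begin{lem}\label{lem:hyp}
  In the situation of \eqref{not:hyp} the following hold.
  \begin{enumerate}
  \item\label{hyp:hess} If $\varphi\in\m^2$ and the Hessian of $\varphi$ at $o$ has rank at least $2$, then $A_w(\eta)\geq(N-2)\mu$.
  \item\label{hyp:jac} If $J(\varphi)+\m^{a+1}$ contains the $a^{\text{th}}$ powers of a set of generators of $\m$, then $A_w(\eta)\geq (N-1-a)\mu$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $x_1,\dots,x_N$ be local coordinates on $V$, and denote partial derivatives by subscripts. In case \eqref{hyp:rel}, every wedge product below is to be multiplied by $dt/t$. After rescaling $\eta$ by a unit, we have
  $$
  dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_N=(-1)^{i-1}\varphi_i\,\eta\qquad\text{on } Y.
  $$
  Under the assumption of \eqref{hyp:jac}, there is an $i$ with $w(\varphi_i)\leq a\mu$, and the claim follows from \eqref{eq:dlog}.

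  For \eqref{hyp:hess}, choose the coordinates so that the matrix $(\varphi_{ij})_{i,j\leq2}$ is invertible at $o$. For $j=1,2$ we have
  $$
  d\varphi_j\wedge dx_3\wedge\dots\wedge dx_N=D_j\,\eta,\qquad\text{where } D_j=\varphi_1\varphi_{j2}-\varphi_2\varphi_{j1}.
  $$
  By the choice of coordinates, $(D_1,D_2)=(\varphi_1,\varphi_2)$. This ideal has height $2$, so it does not vanish on $Y$. Choose $j$ such that $w(D_j)$ is minimal. Then $w(D_j)$ is finite and at most $w(\varphi_j)$. By \eqref{eq:dlog},
  $$
  A_w(\eta)\geq w(\varphi_j)+\sum_{i\geq3}w(x_i)-w(D_j)\geq(N-2)\mu.\qedhere
  $$
\end{proof}

\section{Quaternionic actions on formal tori}

\begin{notation}\label{not:group}
  Let $\bH$ be the real quaternions. We define a finite group $G\subset\bH^*$ and let $\Lambda_1\subset\bH$ be its $\bZ$-span.

  If $p$ is odd, $G$ is generated by $\zeta=e^{2\pi i/p}$ and $j$. It has order $4p$ and abelianization $\bZ/4$, and $\Lambda_1=\bZ[\zeta]\oplus\bZ[\zeta]j$ has rank $2p-2$. We set $c=p-1$.

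  If $p=2$, $G$ is the binary tetrahedral group. It has order $24$, abelianization $\bZ/3$ and Sylow $2$-subgroup $\{\pm1,\pm i,\pm j,\pm ij\}$. Here $\Lambda_1$ is the Hurwitz order, which has rank $4$. We set $c=7$.

  Let $G$ act on $\Lambda:=\Lambda_1^{\oplus r}$ by left multiplication, and let $N$ be the rank of $\Lambda$. Since $\bH$ is a division algebra, the action on $\Lambda\setminus\{0\}$ is free. Write $\chi^m$, $m\in\Lambda$, for the monomials in $k[\Lambda]$. Let $(\widehat S,\m)$ be the completion of $k[\Lambda]$ at the identity of the torus $\Spec k[\Lambda]$.
\end{notation}

Computing the depth of a ring of invariants from group cohomology goes back to \cite{ES80}. For multiplicative invariants see \cite{LP01,Lor06}.

\begin{lem}\label{lem:groupcoh}
  We have $H^1(G,\bF_p)=H^2(G,\bF_p)=0$ and $H^3(G,\bF_p)\simeq\bF_p$. The residue map $\widehat S\to k$ induces isomorphisms $H^i(G,\widehat S)\simeq H^i(G,k)$ for all $i>0$.
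\end{lem}

\begin{proof}
  The group $G$ acts freely on the unit sphere of $\bH$, so its Tate cohomology has period $4$ \cite[VI.9]{Bro82}. Thus for $i=1,2,3,4$ the group $H^i(G,\bZ)$ is $0$, $\Hom(G,\bQ/\bZ)$, $0$ and $\bZ/|G|$, respectively. The second of these has order prime to $p$, and $p$ divides $|G|$. The first assertion now follows from the sequence $0\to\bZ\to\bZ\to\bF_p\to0$.

  As a $k[G]$-module, $k[\Lambda]$ is the sum of $k\cdot\chi^0$ and a free module. So $k\to k[\Lambda]$ is an isomorphism on $H^i(G,-)$ for $i>0$, and hence so is its left inverse, evaluation at the identity. The identity is the only point over its image in $\Spec k[\Lambda]^G$. Therefore $\widehat S$ is obtained from $k[\Lambda]$ by the flat base change that completes $k[\Lambda]^G$ at this image, and group cohomology commutes with this base change.
\end{proof}

Next we bound the error term of \eqref{prop:bound}. It is essential that the bound does not depend on $r$.

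\begin{lem}\label{lem:loss}
  Let $P\subseteq G$ be a $p$-subgroup. Let $w:\widehat S\to[0,\infty]$ be a $P$-invariant function obtained from a local homomorphism to a discrete valuation ring, and assume that $\mu=\min\{w(g):g\in\m\}$ is finite. Then there is a $u\in\widehat S$ with $w(u)<\infty$ and
  $$
  \sum_{1\neq\sigma\in P}\bigl(w(\sigma u-u)-w(u)\bigr)\leq c\mu.
  $$
\end{lem}

\begin{proof}
  For $m\in\Lambda$ set $\nu(m):=w(\chi^m-1)$. Then
  $$
  \nu(m\pm m')\geq\min\{\nu(m),\nu(m')\},\qquad \nu(pm)=p\,\nu(m),
  $$
  and $\nu$ is $P$-invariant. It follows that $\nu(\alpha m)\geq\nu(m)$ for every $\alpha\in\bZ[P]$. If $u=\chi^m-1$, then
  $$
  w(\sigma u-u)=w\bigl(\chi^m(\chi^{(\sigma-1)m}-1)\bigr)=\nu((\sigma-1)m).
  $$
  Since $|P|-1\leq c$, it is enough to find an $m$ such that $\nu(m)<\infty$ and $\nu((\sigma-1)m)\leq\nu(m)+\mu$ for all $1\neq\sigma\in P$. Fix an $m_0\in\Lambda$ with $\nu(m_0)=\mu$. If $P$ is trivial, we take $m=m_0$.

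  Suppose that $p=2$. Every $1\neq\sigma\in P$ satisfies $\sigma=-1$ or $\sigma^2=-1$, so $\sigma-1$ divides $2$ in $\bZ[\sigma]\subset\bH$. Thus $\nu((\sigma-1)m_0)\leq\nu(2m_0)=2\mu$, and again $m=m_0$ works.

  Suppose that $p$ is odd and $P=\langle\zeta\rangle$. Set $m_i:=(\zeta-1)^im_0$. As $(\zeta-1)^{p-1}$ divides $p$ in $\bZ[\zeta]$, we have
  $$
  \mu=\nu(m_0)\leq\nu(m_1)\leq\dots\leq\nu(m_{p-1})\leq\nu(pm_0)=p\mu.
  $$
  Hence $\nu(m_{i+1})\leq\nu(m_i)+\mu$ for some $i<p-1$. For $1\neq\sigma\in P$ the element $\sigma-1$ divides $\zeta-1$, so $\nu((\sigma-1)m_i)\leq\nu(m_{i+1})$. We take $m=m_i$.
\end{proof}

We also need an invariant function to which \eqref{lem:hyp} applies.

\begin{lem}\label{lem:function}
  There is a $G$-invariant $\varphi_0\in\m$ with the following property.
  \begin{enumerate}
  \item If $p$ is odd, every $\varphi\equiv\varphi_0\bmod\m^3$ satisfies the assumption of \eqref{hyp:hess}.
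  \item If $p=2$, every $\varphi\equiv\varphi_0\bmod\m^{a+2}$ satisfies the assumption of \eqref{hyp:jac}, for an integer $a\geq1$ that does not depend on $r$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $p$ be odd. Regard $G$ as a subset of the first summand of $\Lambda$ and set $\varphi_0:=\sum_{\sigma\in G}\chi^\sigma$. Since $p$ divides $|G|$ and $\sum_{\sigma\in G}\sigma=0$, we have $\varphi_0\in\m^2$. Its Hessian is the bilinear form
  $$
  (\alpha,\beta)\mapsto\sum_{\sigma\in G}\alpha(\sigma)\beta(\sigma)\qquad\text{on }\Hom(\Lambda,k).
  $$
  Use the basis $\zeta^e,\zeta^ej$ $(0\leq e\leq p-2)$ of $\Lambda_1$. On the first summand the form consists of two blocks $2(I+U)$, where $U$ is the $(p-1)\times(p-1)$ matrix with all entries equal to $1$. So its rank is at least $2(p-2)\geq2$.

  Let $p=2$, and let $\psi_1,\dots,\psi_d$ be generators of the algebra $k[\Lambda_1]^G$ that vanish at the identity. The action is free on an open set $T^\circ\subset\Spec k[\Lambda_1]$ with finite complement. The $d\psi_i$ span the cotangent space at every point of $T^\circ$, so
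  $$
  \bigl\{(y,\lambda)\in T^\circ\times\mathbb A^d:\textstyle\sum\lambda_i\,d\psi_i(y)=0\bigr\}
  $$
  has dimension $d$. Hence a general $\psi=\sum\lambda_i\psi_i$ has finitely many critical points. Locally at the identity, $J(\psi)$ therefore contains the $a^{\text{th}}$ power of the maximal ideal for some $a\geq1$. Let $\varphi_0$ be the sum of $r$ copies of $\psi$, one for each summand of $\Lambda$. Then $J(\varphi_0)$ contains the $a^{\text{th}}$ powers of the local coordinates of every factor. The ideal $J(\varphi)+\m^{a+1}$ depends only on $\varphi$ modulo $\m^{a+2}$.
\end{proof}

From now on we set $b=2$ if $p$ is odd and $b=a+1$ if $p=2$. In both cases, \eqref{lem:hyp} gives $A_w(\eta)\geq(N-b)\mu$ whenever $\varphi\equiv\varphi_0\bmod\m^{b+1}$.

\section{Stable limits need not be $\bF_p$-Cohen--Macaulay}

In this section we prove \eqref{thm:main}. If $p$ is odd, its hypotheses imply that $N>p+1=b+c$, and we have $5p+1=b+c+|G|$. If $p=2$, we take ``sufficiently large'' to mean $N>b+c+|G|$. In either case $n=N-1\geq7$.

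\begin{notation}\label{not:abelian}
  Let $K$ be the fraction field of $R$. Let $\mathcal E$ be an elliptic curve over $R$ with ordinary special fiber. If $R=\sO_{C,0}$, we take $\mathcal E$ to be constant. Set
  $$
  B:=\Hom(\Lambda,\mathcal E)\simeq\mathcal E^N,\qquad q:B\to Z:=B/G.
  $$
  Then $Z$ is flat and projective over $R$. Special fibers are denoted by the subscript $0$. Let $o\in B_0$ be the origin, $z=q(o)$ and $S=\sO_{B_0,o}$.

  The formal group of $\mathcal E_0$ is isomorphic to $\widehat{\mathbb G}_m$. This identifies the completion of $S$, together with its $G$-action, with the ring $\widehat S$ of \eqref{not:group}.

  For $1\neq\sigma\in G$ the endomorphism $\sigma-1$ of $B$ is an isogeny. So there is a closed subset $\Sigma\subset Z$, finite over $R$, outside of which $q$ is a $G$-torsor and $Z$ is smooth over $R$.
\end{notation}

\begin{lem}\label{lem:Z}
  The residue map induces isomorphisms $H^i(G,S)\simeq H^i(G,k)$ for $i>0$. Furthermore, $\sO_{Z_0,z}=S^G$, and $\omega_{Z/R}$ is trivial on $Z\setminus\Sigma$.
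\end{lem}

\begin{proof}
  The $H^i(G,S)$ are finite $S^G$-modules, so the first claim may be checked after completion, where it is \eqref{lem:groupcoh}. In particular $H^1(G,S)=0$. Let $\pi$ be a uniformizer of $R$, and consider the sequence
  $$
  0\to\sO_{B,o}\xrightarrow{\ \pi\ }\sO_{B,o}\to S\to0.
  $$
  It shows that $\pi$ is surjective on the finite $\sO_{Z,z}$-module $H^1(G,\sO_{B,o})$, which is therefore $0$. Taking invariants gives $\sO_{Z_0,z}=S^G$.

  If $\sigma\in G$ has order $e$, then all of its eigenvalues on $\Lambda$ are primitive $e^{\text{th}}$ roots of unity. For $e>2$ they come in conjugate pairs, and $N$ is even. So $\det\sigma=1$ in every case. Hence the translation invariant volume form of $B/R$ descends to $Z\setminus\Sigma$.
\end{proof}

The generic fiber of our family will be a free quotient of an invariant hypersurface, as in the Godeaux--Serre construction \cite{Ser58}. In the special fiber the hypersurface passes through the origin.

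\begin{prop}\label{prop:family}
  There are a very ample line bundle $\sL$ on $Z$ and a divisor $X\in|\sL|$, flat over $R$, with the following properties.
  \begin{enumerate}
  \item $X\cap\Sigma=\{z\}$, and $X\setminus\{z\}$ is smooth over $R$.
  \item\label{fam:local} $\sO_{X_0,z}=S^G/(\varphi)=(S/\varphi S)^G$, where $\varphi\in S^G$ and $\varphi\equiv\varphi_0\bmod\m^{b+1}$.
  \item $X$ and $X_0$ are normal, both fibers are geometrically connected, $\omega_{X/R}\simeq\sL|_X$ and $\omega_{X_0}\simeq\sL|_{X_0}$.
  \item\label{fam:pencil} If $R=\sO_{C,0}$ has uniformizer $t$, then $X$ is given near $z$ by $\varphi=t$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $I\subset\sO_{Z_0}$ be the $(b+1)^{\text{st}}$ power of the ideal of $z$. Choose a very ample $\sL$ such that
  $$
  H^0(Z,\sL)\to H^0(Z_0,\sL_0)\to H^0(Z_0,\sL_0/I\sL_0)
  $$
  are both surjective and $H^0(Z_0,I\sL_0)$ defines an immersion of $Z_0\setminus\{z\}$. Let $h\in H^0(Z_0,\sL_0)$ be general, so that $(h=0)$ is smooth and misses $\Sigma$.

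  The function $\varphi_0$ lies in the completion of $S^G=\sO_{Z_0,z}$. Let $f$ be general among the sections of $\sL_0$ with $f/h\equiv\varphi_0\bmod I$, and set $\varphi:=f/h$. Bertini's theorem holds for immersions in every characteristic \cite[6.3]{Jou83}. So $X_0:=(f=0)$ meets $\Sigma$ only at $z$ and is smooth elsewhere.

  If $R=\sO_{C,0}$, let $X:=(f-th=0)$. Its generic fiber is smooth and misses $\Sigma$, because the member $(h=0)$ of this pencil has these properties. In mixed characteristic, the lifts of $f$ to $H^0(Z,\sL)$ are Zariski dense in $H^0(Z_K,\sL_K)$. By Bertini's theorem some lift defines a smooth divisor on $Z_K$ that misses $\Sigma$, and we let $X$ be its zero scheme. In both cases $X$ is flat over $R$, since $f$ is a nonzerodivisor along $X_0$.

  As $H^1(G,S)=0$, we have $S^G/(\varphi)=(S/\varphi S)^G$. The ring $S/\varphi S$ is a hypersurface of dimension $n\geq2$ with an isolated singularity. So it is normal, and so is its ring of invariants. Thus both fibers of $X$ are normal, and hence so is $X$. The fibers are geometrically connected because they are ample divisors on geometrically irreducible projective schemes of dimension at least $2$. The formulas for the canonical sheaves hold away from $z$ by adjunction and \eqref{lem:Z}, and they extend over $z$ by normality.
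\end{proof}

This gives \eqref{main:gen}. Next we compute local cohomology.

\begin{proof}[Proof of \eqref{main:coh}]
  Set $T:=S/\varphi S$, so that $\sO_{X_0,z}=T^G$ by \eqref{fam:local}. By \eqref{lem:Z}, multiplication by $\varphi$ is zero on $H^i(G,S)$ for $i>0$. So there are exact sequences
  $$
  0\to H^i(G,k)\to H^i(G,T)\to H^{i+1}(G,k)\to0\qquad(i>0),
  $$
  in which the first map is induced by $k\subset T$. By \eqref{lem:groupcoh}, $H^1(G,T)=0$ and $H^2(G,T)\neq0$. Moreover, $H^3(G,T)$ contains $H^3(G,\bF_p)\neq0$, and Frobenius is the identity on this subgroup.

  Let $W$ and $U$ be the punctured spectra of $T$ and $T^G$. Then $W\to U$ is a $G$-torsor, so there is a spectral sequence
  $$
  H^i\bigl(G,H^j(W,\sO_W)\bigr)\Rightarrow H^{i+j}(U,\sO_U),
  $$
  compatible with Frobenius. Since $T$ is Cohen--Macaulay of dimension $n$, we have $H^0(W,\sO_W)=T$ and $H^j(W,\sO_W)=0$ for $0<j<n-1$. We obtain Frobenius equivariant isomorphisms
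  $$
  H^i(G,T)\simeq H^i(U,\sO_U)\simeq H^{i+1}_z(\sO_{X_0})\qquad\text{for }1\leq i\leq n-2.
  $$
  The cases $i=1,2$ show that $\sO_{X_0,z}$ has depth $3$. In particular $z$ is a singular point. The case $i=3$ gives a nonzero element of $H^4_z(\sO_{X_0})$ fixed by Frobenius, and $4<n$.
\end{proof}

It remains to bound the discrepancies.

\begin{proof}[Proof of \eqref{main:sing} and \eqref{main:pair}]
  We treat two cases at once. In the first, $X'=X_0$ and $\eta$ is a generator of $\omega_{X_0}$ at $z$. In the second, $R=\sO_{C,0}$, we are given a finite morphism of smooth pointed curves $C'\to C$, the variety $X'$ is the pull-back of the family $(f-th=0)$ to a neighborhood of $0\in C'$, and $\eta$ is a generator of $\omega_{X'}(X'_0)$ at $z$. In this case $X'$ is normal because its fibers are.

  Let $Y$ be the preimage of $X'$ in $B_0$, respectively in $B_0\times C'$. It is a hypersurface that is smooth away from $o$, so it is normal, and $X'=Y/G$. By \eqref{fam:local} and \eqref{fam:pencil} we are in the situation of \eqref{not:hyp}. Indeed, $q:Y\to X'$ is \'etale away from $o$, so $q^*\eta$ generates $\omega_Y$, respectively $\omega_Y(Y_0)$, at $o$.

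  Let $E$ be a divisor over $X'$ with center $z$, and let $w$ be an extension of $v=\ord_E$ to $k(Y)$. Then $w$ is centered at $o$, and its values lie in $\frac1e\bZ$ for some $e\leq|G|$. So $\mu\geq1/|G|$. Let $P$ be a Sylow $p$-subgroup of the stabilizer of $w$. Take $u$ as in \eqref{lem:loss} and apply \eqref{prop:bound} to its image in the completion of $k(Y)$. Together with \eqref{lem:hyp} and \eqref{lem:function}, this gives
  $$
  A_v(\eta)\ \geq\ A_w(q^*\eta)-c\mu\ \geq\ (N-b-c)\mu\ \geq\ \frac{N-b-c}{|G|}\ >\ 0.
  $$
  The log discrepancy $A_v(\eta)$ is an integer. So it is at least $1$, and it is at least $2$ if $N>b+c+|G|$. Away from $z$ the family is smooth. This proves \eqref{main:sing} and the plt assertions in \eqref{main:pair}.

  Finally, the Frobenius splitting of $k[\Lambda]$ that sends $\chi^m$ to $\chi^{m/p}$ for $m\in p\Lambda$, and to $0$ otherwise, commutes with $G$. So $k[\Lambda]^G$ is $F$-pure. Comparing completions, so is $\sO_{Z_0,z}$. By \eqref{fam:pencil}, $\sO_{X,z}$ has the same completion as $\sO_{Z_0,z}$, and $X$ is regular away from $z$. Hence $X$ is $F$-pure.
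\end{proof}

This completes the proof of \eqref{thm:main}. For $R=\sO_{C,0}$ the family $(f-th=0)$ is defined over a neighborhood of $0\in C$, and shrinking this neighborhood gives \eqref{cor:cm}.

\section{Jumping of cohomology in stable families}

The global effect of the class in \eqref{main:coh} becomes visible once the special fiber contains many copies of the singularity. Corollary~\ref{cor:jump} follows from the next theorem, after spreading out over a neighborhood of $0\in C$.

\begin{thm}\label{thm:jump}
  Let $X\to\Spec R$ be the family constructed in \eqref{prop:family}. There is a constant $\gamma$ such that, for every $s\geq3$, there is a stable family $X^s\to\Spec R$ of relative dimension $n$ with the following properties.
  \begin{enumerate}
  \item $X^s$ is smooth over $R$ outside $s$ points of the special fiber. There is a morphism $X^s\to X$ that is \'etale at these points and maps them to $z$.
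  \item $h^4(X^s_K,\sO)\leq\gamma$ and $\dim_{\bF_p}H^4_{\et}(X^s_0,\bF_p)\geq s-\gamma$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Let $X^s_0\subset X_0\times\bP^1$ be a general member of the very ample system $|\sL_0\boxtimes\sO(s)|$. It meets $\{z\}\times\bP^1$ in $s$ reduced points $z_1,\dots,z_s$ and is smooth elsewhere. The lifts of its equation to $X\times\bP^1$ are Zariski dense among the sections over $K$ that come from $Z_K\times\bP^1$. So one of them defines a flat family $X^s\subset X\times\bP^1$ with smooth generic fiber. The projection $X^s\to X$ is \'etale at the $z_i$. The sheaf $\omega_{X^s/R}$ is the restriction of $\sL^2\boxtimes\sO(s-2)$, which is ample.

  Let $Y^s\subset B\times\bP^1$ be the preimage of $X^s$, and set $L=q^*\sL$. Each fiber of $Y^s$ is a complete intersection of members of $|L\boxtimes\sO|$ and $|L\boxtimes\sO(s)|$. On an abelian variety of dimension $N$, an anti-ample line bundle has cohomology only in degree $N$ \cite[\S16]{Mum70}. The Koszul complex therefore gives $G$-equivariant isomorphisms
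  $$
  H^j(B_\kappa,\sO)\simeq H^j(Y^s_\kappa,\sO)\qquad\text{for } j\leq n-1\text{ and }\kappa\in\{k,K\}.
  $$
  Set
  $$
  \gamma:=\max_{\kappa\in\{k,K\}}\ \sum_{i+j\leq4}\dim_\kappa H^i\bigl(G,H^j(B_\kappa,\sO)\bigr).
  $$
  Since $Y^s_K\to X^s_K$ is a $G$-torsor, its spectral sequence gives $h^4(X^s_K,\sO)\leq\gamma$.

  Let $U=X^s_0\setminus\{z_1,\dots,z_s\}$, and let $W\subset Y^s_0$ be its preimage. As $Y^s_0$ is Cohen--Macaulay, $H^j(W,\sO)=H^j(Y^s_0,\sO)$ for $j\leq n-2$. The spectral sequence of the torsor $W\to U$ now gives $h^3(U,\sO)\leq\gamma$. Consider the Frobenius equivariant exact sequence
  $$
  H^3(U,\sO)\to\bigoplus_{i=1}^sH^4_{z_i}(\sO_{X^s_0})\to H^4(X^s_0,\sO).
  $$
  By \eqref{main:coh}, the middle term contains $s$ linearly independent elements fixed by Frobenius. Their images span a subspace of dimension at least $s-\gamma$. By the Artin--Schreier sequence, every element of $H^4(X^s_0,\sO)$ fixed by Frobenius comes from $H^4_{\et}(X^s_0,\bF_p)$.
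\end{proof}

In \eqref{main:coh} the Frobenius-stable class appears one degree above the depth. The following standard argument, which goes back to \cite{Fed83}, shows that it cannot appear earlier.

\begin{lem}\label{lem:sharp}
  Let $X\to C$ be a flat morphism from a variety over $k$ to a smooth curve, with Cohen--Macaulay generic fiber. Let $x\in X_0$, and assume that $d=\depth\sO_{X_0,x}<\dim\sO_{X_0,x}$. Then Frobenius is nilpotent on $H^d_x(\sO_{X_0,x})$. In particular, if $X_0$ is $S_2$ and has dimension at most $3$, then it is $\bF_p$-CM.
\end{lem}

\begin{proof}
  Let $t$ be a local parameter at $0\in C$. Since $\sO_{X,x}$ has depth $d+1$, the connecting map embeds $H^d_x(\sO_{X_0,x})$ in $H:=H^{d+1}_x(\sO_{X,x})$. Under this embedding the $e^{\text{th}}$ iterate $F^e$ of Frobenius becomes $t^{p^e-1}F^e$. The ring $\sO_{X,x}[1/t]$ is Cohen--Macaulay and $d+1<\dim\sO_{X,x}$. By local duality, a power of $t$ annihilates $H$.
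\end{proof}

Thus the smallest dimension in which a stable limit of smooth varieties over a curve can fail to be $\bF_p$-CM, for some $p$, lies between $4$ and $7$. Our examples have dimension growing with $p$, which leaves the following problem.

\begin{question}
  Is there such a limit of dimension $4$? Is there a fixed dimension in which such limits exist for every $p$?
\end{question}

Our examples do not decide the Witt vector version of the problem \cite[Question~1.4]{BBP26}. That version disregards bounded $p$-power torsion, and the classes we use come from the cohomology of $G$, which is annihilated by $|G|$.

\begin{thebibliography}{Mum70}

\bibitem[BBK]{BBK} J.~Baudin, F.~Bernasconi, and T.~Kawakami, \emph{The Frobenius-stable version of the Grauert--Riemenschneider vanishing theorem fails}, arXiv:2312.13456.

\bibitem[BBP26]{BBP26} J.~Baudin, F.~Bernasconi, and Q.~Posva, \emph{Witt Cohen--Macaulayness of log canonical threefolds}, arXiv:2612.38582.

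\bibitem[Bro82]{Bro82} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[DJ74]{DJ74} P.~Du~Bois and P.~Jarraud, \emph{Une propri\'et\'e de commutation au changement de base des images directes sup\'erieures du faisceau structural}, C. R. Acad. Sci. Paris S\'er. A \textbf{279} (1974), 745--747.

\bibitem[ES80]{ES80} G.~Ellingsrud and T.~Skjelbred, \emph{Profondeur d'anneaux d'invariants en caract\'eristique $p$}, Compositio Math. \textbf{41} (1980), 233--244.

\bibitem[Fed83]{Fed83} R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[Fog81]{Fog81} J.~Fogarty, \emph{On the depth of local rings of invariants of cyclic groups}, Proc. Amer. Math. Soc. \textbf{83} (1981), 448--452.

\bibitem[Jou83]{Jou83} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in Mathematics 42, Birkh\"auser, 1983.

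\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics 200, Cambridge University Press, 2013.

\bibitem[Kol23]{Kol23} J.~Koll\'ar, \emph{Families of stable 3-folds in positive characteristic}, arXiv:2206.02674.

\bibitem[KK10]{KK10} J.~Koll\'ar and S.~J. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem[KK20]{KK20} J.~Koll\'ar and S.~J. Kov\'acs, \emph{Deformations of log canonical and $F$-pure singularities}, Algebr. Geom. \textbf{7} (2020), 758--780.

\bibitem[Lor06]{Lor06} M.~Lorenz, \emph{On the Cohen--Macaulay property of multiplicative invariants}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1605--1617.

\bibitem[LP01]{LP01} M.~Lorenz and J.~Pathak, \emph{On Cohen--Macaulay rings of invariants}, J. Algebra \textbf{245} (2001), 247--264.

\bibitem[Mum70]{Mum70} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

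\bibitem[Pos25]{Pos25} Q.~Posva, \emph{Pathological MMP singularities as $\alpha_p$-quotients}, arXiv:2501.01179.

\bibitem[Ser58]{Ser58} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

\bibitem[Ser79]{Ser79} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[Tot19]{Tot19} B.~Totaro, \emph{The failure of Kodaira vanishing for Fano varieties, and terminal singularities that are not Cohen--Macaulay}, J. Algebraic Geom. \textbf{28} (2019), 751--771.

\bibitem[Tot24]{Tot24} B.~Totaro, \emph{Terminal 3-folds that are not Cohen--Macaulay}, arXiv:2407.02608.

\bibitem[Yas19]{Yas19} T.~Yasuda, \emph{Discrepancies of $p$-cyclic quotient varieties}, J. Math. Sci. Univ. Tokyo \textbf{26} (2019), 1--14.

\end{thebibliography}

\end{document}
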